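\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Star}{S}
\DeclareMathOperator{\Orb}{O}
\DeclareMathOperator{\cOrb}{V}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\renewcommand{\phi}{\varphi}

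\title{\large Tropical Cycles on Toroidal Embeddings via Ramification Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Gross's theorem that cycles on a complete toroidal embedding tropicalize to tropical cycles, compatibly with push-forwards, intersections with boundary divisors, and rational equivalence. It rests on one local computation, which shows that the weight of a tropicalization at a generic point is a sum of ramification indices of valuations on the function field. Independence of the toroidal modification is then evident, and the push-forward formula becomes the statement that ramification indices add up to the degree of a field extension. No stacks, flattening of morphisms, or analytic spaces are needed.
\end{abstract}

\section{Introduction}

A subvariety of an algebraic torus determines a rational polyhedral fan of the same dimension \cite{BG84}. Its maximal cones carry weights, which can be computed as intersection numbers on a suitable toric compactification \cite{Tev07,ST08,KP11}, and Sturmfels and Tevelev showed that the weighted fan is compatible with push-forwards \cite{ST08}. Building on Ulirsch's set-theoretic tropicalization \cite{Uli13,Uli15}, Gross carried this picture over to an arbitrary complete toroidal embedding $X$ \cite{Gro15}. His main theorem says that intersection numbers with boundary strata define a map $\Trop_X$ from cycles on $X$ to tropical cycles on its extended cone complex, and that this map respects push-forwards, intersections with boundary divisors, and rational equivalence. These assertions are Theorems \ref{thm:weights}, \ref{thm:push}, \ref{thm:div}, and \ref{thm:rat} below.

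The difficulty of the theorem is that the weights are defined on an auxiliary modification of $X$, so that different modifications have to be compared. In \cite{Gro15} independence of this choice is proved by pulling back cycles, using the rational intersection theory of coarse moduli spaces of stacks \cite{Vis89}. For push-forwards, source and target are subdivided until the morphism is flat \cite{AK00}, and the pull-backs of strata are computed. Supports are controlled by Berkovich spaces, and the comparison with tropicalization in a torus takes a further argument. We replace all of this by a formula in which no modification appears. If $Z$ has dimension $d$, and the coordinates of a point $w$ of the cone complex generate a group $\Gamma_w\subseteq\R$ of rank $d$, then the weight of $\Trop_X(Z)$ at $w$ is
\[
\sum_{\trop(v)=w}[\Gamma_v:\Gamma_w],
\]
where $v$ runs over the real valuations of $k(Z)$ lying over $w$, and $\Gamma_v$ is the value group. The proof amounts to computing the rank of a complete local ring over a power series ring in two ways. The push-forward formula follows by regrouping the sum, and the same computation gives the comparison with tori.

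Several of the ideas involved are not new. Valuations with rationally independent values are the main tool of Bieri and Groves \cite{BG84}. For maps to tori over non-trivially valued fields, weights have been interpreted as local degrees by Baker, Payne, and Rabinoff \cite{BPR16} and by Chambert-Loir and Ducros \cite{CLD12}. Closest to our approach is the work of Gubler, Jell, and Rabinoff \cite{GJR21}, who attach multiplicities to the Abhyankar points of a skeleton and prove a Sturmfels--Tevelev formula in that setting; see also \cite{GRW16}. The formula above is a toroidal counterpart of these descriptions. Our contribution is to obtain it directly from Gross's intersection numbers by elementary local algebra, and to base the theorem on it. The short arguments for balancing, boundary divisors, and rational equivalence are essentially those of \cite{Gro15}, and we give them in full. From that paper we take only the constructions needed to state the theorem. Otherwise the proof relies on the basic theory of toroidal embeddings \cite{KKMS73} and on textbook results.

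In Section \ref{sec:cones} we fix the definitions and regard tropical cycles as functions on generic points. Section \ref{sec:val} contains the two lemmas on valuations which carry the proof. The theorem is proved in Section \ref{sec:trop}. This includes the existence of suitable modifications, because the criterion usually quoted for it is not sufficient as stated. An example showing this is given in Section \ref{sec:app}, together with the comparison with tori and an extension to positive characteristic.

\section{Cone Complexes and Toroidal Embeddings}
\label{sec:cones}

This section collects the objects that occur in the theorem, in the notation of \cite{Gro15}. Throughout, $k$ is an algebraically closed field of characteristic $0$, toroidal embeddings are complete and strict (without self-intersection), and subdivisions preserve supports.

\subsection{Tropical Cycles}

For a cone $\sigma$ of a cone complex $\Sigma$ we write $M^\sigma$ for its lattice of integral linear functions, $M^\sigma_+$ for the non-negative ones, and $N^\sigma$ for the dual lattice. The primitive generator of a ray $\rho$ is $u_\rho$. A \emph{weak embedding} is a map $\phi\colon|\Sigma|\to N^\Sigma_\R$ which is integral linear on each cone, where $N^\Sigma$ is a lattice with dual $M^\Sigma$. The \emph{star} $\Star(\tau)$ consists of the cones $\sigma/\tau$ for $\sigma\succeq\tau$, with lattices $M^\sigma\cap\tau^\perp$. It is weakly embedded by those $g\in M^\Sigma$ for which $g\circ\phi$ vanishes on $\tau$. The \emph{extended complex} $\overline\Sigma$ is glued from the sets $\overline\sigma=\Hom(M^\sigma_+,\R_{\geq0}\cup\{\infty\})$ and is the disjoint union of the stars.

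An integer-valued function $c$ on the $d$-dimensional cones is a \emph{Minkowski weight} if
\begin{equation}\label{eq:bal}
\sum_{\sigma\succ\tau}c(\sigma)\,\langle g,u_{\sigma/\tau}\rangle=0
\end{equation}
whenever $\dim\tau=d-1$ and $g\in M^\Sigma$ satisfies $g\circ\phi|_\tau=0$. Here $\langle g,u_{\sigma/\tau}\rangle$ is the value of $g\circ\phi$ on the primitive generator of the ray $\sigma/\tau$. The group $Z_d(\Sigma)$ of \emph{tropical cycles} consists of the classes $[c]$, up to refinement, of Minkowski weights on subdivisions of $\Sigma$. One sets $Z_d(\overline\Sigma)=\bigoplus_\tau Z_d(\Star(\tau))$.

\begin{defn}\label{def:ops}
The three tropical operations are as follows.
\begin{enumerate}[label=\alph*)]
\item A morphism $\Phi\colon\overline\Sigma\to\overline\Delta$ sends each star to a star by a morphism of weakly embedded cone complexes. After subdividing so that cones map onto cones, the \emph{push-forward} $\Phi_*[c]$ has weight $\sum[N^\delta:\Phi(N^\sigma)]\,c(\sigma)$ on a $d$-dimensional cone $\delta$, the sum being over the $d$-dimensional cones $\sigma$ with $\Phi(\sigma)=\delta$.
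\item Let $\psi\colon|\Sigma|\to\R$ be integral linear on each cone, let $c$ be a Minkowski weight on a subdivision $\Sigma'$, and let $\Phi\colon\overline{\Sigma'}\to\overline\Sigma$ be the induced morphism. The \emph{intersection product} is
\[
\psi\cdot[c]=\Phi_*\sum_{\rho}\psi(u_\rho)[c_\rho],
\]
where $\rho$ runs over the rays of $\Sigma'$, and $c_\rho$ is the weight $\sigma/\rho\mapsto c(\sigma)$ on the star of $\rho$.
\item Let $\Pi^1$ be the fan of $\Pj^1$ and $t$ its coordinate. The \emph{Chow group} $A_*(\overline\Sigma)$ is the quotient of $Z_*(\overline\Sigma)$ by the cycles $P_*(t\cdot A)$, where $\tau\in\Sigma$, $A\in Z_*(\Star(\tau)\times\Pi^1)$, and $P$ is the projection to $\overline{\Star(\tau)}\subseteq\overline\Sigma$.
\end{enumerate}
\end{defn}

For $w\in\overline\Sigma$, choose a cone containing $w$ in the star to which $w$ belongs. Let $\Gamma_w\subseteq\R$ be the group of values at $w$ of the integral linear functions on that cone. Since integral linear functions extend from subcones, $\Gamma_w$ depends neither on the cone nor on subdivisions. We call its rank as an abelian group the \emph{rank} of $w$.

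A point $w$ of rank $d$ lies on no cone of dimension less than $d$. If it lies on a $d$-dimensional cone $\sigma$, then it is in the relative interior, and evaluation at $w$ is an isomorphism $M^\sigma\to\Gamma_w$. Hence a $d$-dimensional weight $c$ defines a function on the points of rank $d$, equal to $c(\sigma)$ on each $d$-dimensional cone $\sigma$ and to $0$ elsewhere. Every $d$-dimensional cone contains points of rank $d$, so two weights give the same function if and only if they agree on a common refinement. We therefore regard $A\in Z_d(\overline\Sigma)$ as a function on the points of rank $d$.

\begin{lem}\label{lem:push}
Let $\Phi\colon\overline\Sigma\to\overline\Delta$ be a morphism, $A\in Z_d(\overline\Sigma)$, and $w'\in\overline\Delta$ a point of rank $d$. Then
\[
(\Phi_*A)(w')=\sum_{w}[\Gamma_w:\Gamma_{w'}]\,A(w),
\]
where $w$ runs over the points of rank $d$ in $\Phi^{-1}(w')$.
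\end{lem}

\begin{proof}
Subdivide as in Definition \ref{def:ops} a). If a $d$-dimensional cone $\sigma$ contains a preimage $w$ of $w'$, then $\delta=\Phi(\sigma)$ contains a point of rank $d$ and so is $d$-dimensional. Conversely, a $d$-dimensional cone $\sigma$ mapping onto a $d$-dimensional cone $\delta\ni w'$ contains exactly one preimage $w$, and $w$ has rank $d$. In this situation $[\Gamma_w:\Gamma_{w'}]=[M^\sigma:\Phi^*M^\delta]=[N^\delta:\Phi(N^\sigma)]$.
\end{proof}

\subsection{Toroidal Embeddings}

Let $X_0\subseteq X$ be a toroidal embedding with cone complex $\Sigma$; see \cite[Ch.~II, \S\S1--2]{KKMS73} for what follows. A cone $\sigma$ corresponds to a stratum $\Orb(\sigma)$ of codimension $\dim\sigma$, with closure $\cOrb(\sigma)$. The lattice $M^\sigma$ consists of the Cartier divisors supported on the boundary of the open set $X(\sigma)=\bigcup_{\tau\preceq\sigma}\Orb(\tau)$. The elements of $M^\sigma_+$ are the effective ones, and all of these except $0$ contain $\Orb(\sigma)$. Thus a Cartier divisor $D$ supported on $X\setminus X_0$ defines a function $\Trop(D)$ on $|\Sigma|$, whose value at $u_\rho$ is the coefficient of $\cOrb(\rho)$ in $D$. The weak embedding is given by $M^\Sigma=\mathcal O^*(X_0)/k^*$ and $g\circ\phi=\Trop(\divv g)$.

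The embedding $\Orb(\tau)\subseteq\cOrb(\tau)$ is again toroidal, and restriction of divisors identifies its cone complex with $\Star(\tau)$. In a local toric model this is the usual description of an orbit closure. A unit $g$ with $g\circ\phi|_\tau=0$ restricts to a unit on $\Orb(\tau)$, so tropical cycles on the complex of $\cOrb(\tau)$ are tropical cycles on $\Star(\tau)$.

As in \cite{Gro15}, a \emph{toroidal morphism} $f\colon X\to Y$ is a dominant toroidal morphism onto the closure of a stratum of $Y$, followed by the inclusion. It induces a morphism $\Trop(f)$ of extended complexes, dual to pulling back local equations of boundary divisors. This is the only property of $f$ that we use.

By a \emph{chart} we mean an affine open $U\subseteq X(\sigma)$ together with a homomorphism $M^\sigma\to k(X)^*$, $m\mapsto x^m$, such that $x^m$ is an equation of $m$ on $U$. Finitely many charts cover $X$. A subdivision $\Sigma'$ defines a proper toroidal morphism $\pi\colon X'\to X$ which is an isomorphism over $X_0$, and $X'$ has cone complex $\Sigma'$. The preimage of a chart is covered by the open sets
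\begin{equation}\label{eq:chart}
X'(\tau)\cap\pi^{-1}U=\Spec\mathcal O(U)[x^m\mid m\in M^\sigma\cap\tau^\vee],\qquad\tau\in\Sigma',\ \tau\subseteq\sigma .
\end{equation}
Every subdivision has a refinement which is \emph{strictly simplicial}, meaning that each cone is generated by a lattice basis. In that case $X'$ is smooth and its boundary has simple normal crossings.

All our \emph{valuations} are real-valued and trivial on $k$; proportional valuations are not identified.

\begin{constr}[Tropicalizing valuations]
Let $Z$ be a subvariety of a stratum $\Orb(\tau)$, and let $v$ be a valuation of $k(Z)$. Since $X$ is complete, $v$ has a center on $\overline Z$, lying in some stratum $\Orb(\sigma)$. Using local equations $x^m$ at the center, and setting $v(0)=\infty$, we define
\[
\trop(v)\colon M^\sigma_+\to\R_{\geq0}\cup\{\infty\},\qquad m\mapsto v(x^m|_Z).
\]
This is Ulirsch's tropicalization \cite{Uli13}. The value is finite exactly for $m\in\tau^\perp$ and is positive for $m\neq0$. So $\trop(v)$ lies in the relative interior of the cone $\sigma/\tau$ of $\Star(\tau)$, and $\Gamma_{\trop(v)}$ is contained in the value group $\Gamma_v$.

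Let $f\colon X\to Y$ be toroidal, and let $L\subseteq k(Z)$ be the function field of $f(\overline Z)$. Then $f$ sends the center of $v$ to the center of $v|_L$, and the definition of $\Trop(f)$ gives
\begin{equation}\label{eq:funct}
\Trop(f)(\trop(v))=\trop(v|_L).
\end{equation}
In particular, $\trop(v)$ may be computed on $\cOrb(\tau)$ or on any modification of it. \hfill$\lozenge$
\end{constr}

\section{Valuations of Maximal Rank}
\label{sec:val}

We now turn to the algebra behind the theorem. Let $K$ be a finitely generated field of transcendence degree $d$ over $k$, with a valuation $v$. If $x_1,\dots,x_r\in K^*$ have $\Q$-linearly independent values, then distinct monomials in them have distinct values. So the $x_i$ are algebraically independent, and the restriction of $v$ to $k(x_1,\dots,x_r)$ is the monomial valuation, which has value group $\bigoplus\Z v(x_i)$ and residue field $k$. It follows that $\Gamma_v$ has rank at most $d$. If equality holds, we say that $v$ has \emph{maximal rank}. Then $K$ is finite over such a subfield, so $\Gamma_v$ is a lattice and the residue field of $v$ is $k$.

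The first lemma is a special case of Ostrowski's classical theorem that there is no defect in residue characteristic $0$. Its proof is short enough to include. We write $K_v$ for the completion.

\begin{lem}\label{lem:ostr}
Let $L\subseteq K$ be a finite extension of finitely generated fields over $k$, and let $\nu$ be a valuation of maximal rank on $L$. Then
\[
K\otimes_LL_\nu=\prod_{v|\nu}K_v\qquad\text{and}\qquad[K_v:L_\nu]=[\Gamma_v:\Gamma_\nu].
\]
In particular, $\sum_{v|\nu}[\Gamma_v:\Gamma_\nu]=[K:L]$.
\end{lem}

\begin{proof}
The decomposition holds for every finite separable extension \cite[II.8.3]{Neu99}. Choose a basis $(\gamma_i)$ of $\Gamma_v$ and positive integers $n_i$ such that $(n_i\gamma_i)$ is a basis of $\Gamma_\nu$. Choose $y_i\in K_v$ and $a_i\in L$ with values $\gamma_i$ and $n_i\gamma_i$. By Hensel's lemma the unit $a_i/y_i^{n_i}$ is an $n_i$-th power in $K_v$, so we may assume $y_i^{n_i}=a_i$. The field $E$ generated over $L_\nu$ by the $y_i$ has degree at most $\prod n_i=[\Gamma_v:\Gamma_\nu]$. It has value group $\Gamma_v$, so its degree is exactly $[\Gamma_v:\Gamma_\nu]$.

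If $E\neq K_v$, take $a\in K_v^*$ with trace $0$ over $E$. Both fields have the same value group and residue field, so there is $b\in E$ with $v(a-b)>v(a)=v(b)$. Since $E$ is complete, all conjugates of $a-b$ have the same value, and hence $v(\Tr(a-b))>v(b)$. But $\Tr(a-b)=-[K_v:E]\,b$ has value $v(b)$, a contradiction.
\end{proof}

The second lemma connects valuations with intersection numbers.

\begin{lem}\label{lem:local}
Let $R$ be the local ring of a $d$-dimensional variety at a closed point $p$, let $K$ be its fraction field, and let $x_1,\dots,x_d$ be a system of parameters, with Hilbert--Samuel multiplicity $e(x;R)$. Let $w_1,\dots,w_d$ be positive real numbers which are linearly independent over $\Q$. Then
\[
e(x;R)=\sum_v[\Gamma_v:\Z w_1+\dots+\Z w_d],
\]
where $v$ runs over the valuations of $K$ with center $p$ and $v(x_i)=w_i$ for all $i$.
\end{lem}

\begin{proof}
The $x_i$ are algebraically independent, so $K$ is finite over $L=k(x_1,\dots,x_d)$. The valuations with $v(x_i)=w_i$ are the extensions of the monomial valuation $\nu$ of $L$ with these weights. As the $w_i$ are positive and independent, $B=k[[x_1,\dots,x_d]]$ embeds in the valuation ring of $L_\nu$. The completion $\widehat R$ is generated as a $B$-module by finitely many elements of $R$, namely by lifts of a basis of $R/(x)$, and its rank is $e(x;R)$ \cite[Thms.~8.4 and 14.8]{Mat86}. Hence $\widehat R\otimes_BL_\nu$ has dimension $e(x;R)$ over $L_\nu$ and is a quotient of
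\[
R\otimes_{k[x]}L_\nu=K\otimes_LL_\nu=\prod_{v|\nu}K_v .
\]
Here the first equality holds because $R\otimes_{k[x]}L$ is a ring between $L$ and $K$, hence a field, hence equal to $K$. So $\widehat R\otimes_BL_\nu$ is the product of those $K_v$ for which $R\to K_v$ extends to a homomorphism of $B$-algebras $\widehat R\to K_v$.

Such an extension exists if and only if $v$ has center $p$. Indeed, if $v$ has center $p$, then $R\to K_v$ is continuous for the $\mathfrak m_p$-adic topology and extends to $\widehat R$. Conversely, given an extension, the image of $R$ is integral over $B$, so $v\geq0$ on $R$. Moreover $v>0$ on $\mathfrak m_p$, because a power of $\mathfrak m_p$ lies in $(x)$. Counting dimensions with Lemma \ref{lem:ostr} gives the formula.
\end{proof}

\section{Tropicalization}
\label{sec:trop}

In this section we prove the theorem. We first construct the tropical cycle of a subvariety and compute its weights, and then deduce the three compatibilities.

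\subsection{The Tropical Cycle of a Subvariety}

Let $Z\subseteq X_0$ be a $d$-dimensional subvariety. For a subdivision $\Sigma'$ we denote by $\overline Z'$ the closure of $Z$ in the modification $X'$. We call $\Sigma'$ \emph{adapted} to $Z$ if it is strictly simplicial and $\overline Z'$ meets all strata properly, that is
\[
\dim(\overline Z'\cap\Orb(\tau))\leq d-\dim\tau\qquad\text{for all }\tau\in\Sigma'.
\]
A negative bound means that the intersection is empty. The following lemma is the familiar argument with initial forms from the toric case (cf.\ \cite{BG84,Tev07}), applied in charts.

\begin{lem}\label{lem:adapted}
Adapted subdivisions exist.
\end{lem}

\begin{proof}
Cover $X$ by finitely many charts, and let $U\subseteq X(\sigma)$ be one which meets $Z$. Choose generators $y_1,\dots,y_s$ of $\mathcal O(U)$ and a basis of $M^\sigma$. These give coordinates on $\A^s\times\Spec k[M^\sigma]$, which are also rational functions on $Z$. For every set $I$ of $d+1$ coordinates, choose a non-zero polynomial relation $P_I=\sum_mP_{I,m}(y)\,x^m$ among them on $Z$.

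Choose a strictly simplicial $\Sigma'$ such that, for all $U$ and $I$, no difference of two exponents $m$ of $P_I$ changes sign on a cone of $\Sigma'$ contained in $\sigma$. To find one, take a simplicial subdivision and extend each difference to $|\Sigma|$, linearly on its cones, by giving it the value $0$ on the rays outside $\sigma$. Then cut all cones along the zero sets of these functions and refine.

Let $\tau\subseteq\sigma$ be a cone of $\Sigma'$, and put $W=\overline Z'\cap\Orb(\tau)\cap\pi^{-1}U$. Some exponent $m_I$ of $P_I$ is minimal on all of $\tau$. Then $x^{-m_I}P_I$ is regular on the open set \eqref{eq:chart} and vanishes on $\overline Z'$. As $x^m$ vanishes on $\Orb(\tau)$ for $m\in\tau^\vee\setminus\tau^\perp$, the non-zero Laurent polynomial
\[
Q_I=\sum_{m-m_I\in\tau^\perp}P_{I,m}(y)\,x^{m-m_I}
\]
vanishes on $W$. For the same reason, \eqref{eq:chart} embeds $W$ in $\A^s\times\Spec k[M^\sigma\cap\tau^\perp]$. The preimage of $W$ in $\A^s\times\Spec k[M^\sigma]$ has dimension $\dim W+\dim\tau$. All $Q_I$ vanish on it, so any $d+1$ coordinates are algebraically dependent on each of its components. Hence $\dim W+\dim\tau\leq d$.
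\end{proof}

\begin{thm}\label{thm:weights}
Let $\Sigma'$ be adapted to $Z$. Then $c(\sigma)=\deg([\overline Z']\cdot[\cOrb(\sigma)])$ is a $d$-dimensional Minkowski weight on $\Sigma'$. Its value at a point $w$ of rank $d$ is
\begin{equation}\label{eq:main}
[c](w)=\sum_{\trop(v)=w}[\Gamma_v:\Gamma_w],
\end{equation}
where $v$ runs over valuations of $k(Z)$. In particular, the tropical cycle $[c]$ does not depend on $\Sigma'$.
\end{thm}

\begin{proof}
For $\tau$ and $g$ as in \eqref{eq:bal}, the divisor of $g$ on $X'$ does not contain $\cOrb(\tau)$. Since the boundary has simple normal crossings, we have $\divv(g|_{\cOrb(\tau)})=\sum_{\sigma\succ\tau}\langle g,u_{\sigma/\tau}\rangle[\cOrb(\sigma)]$. Intersecting this rationally trivial cycle with $[\overline Z']$ and taking degrees gives \eqref{eq:bal}.

Now let $\sigma\in\Sigma'$ be the cone containing $w$ in its relative interior, so that $\dim\sigma\geq d$. Every valuation over $w$ has its center in $\overline Z'\cap\Orb(\sigma)$. If $\dim\sigma>d$, this set is empty and both sides of \eqref{eq:main} vanish.

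If $\dim\sigma=d$, then $\overline Z'\cap\cOrb(\sigma)$ is a finite subset of $\Orb(\sigma)$. At one of its points $p$, let $x_1,\dots,x_d$ be local equations of the boundary components. They cut out $\cOrb(\sigma)$, so the contribution of $p$ to $c(\sigma)$ is $e(x;\mathcal O_{\overline Z',p})$ \cite[\S7.1]{Ful98}. Their divisors form a basis of $M^\sigma$, so the corresponding coordinates $w_1,\dots,w_d$ of $w$ are positive and form a basis of $\Gamma_w$. A valuation with center $p$ lies over $w$ if and only if $v(x_i)=w_i$ for all $i$. Summing Lemma \ref{lem:local} over $p$ gives \eqref{eq:main}.
\end{proof}

\begin{defn}
We set $\Trop_X(Z)=\Trop_X([\overline Z])=[c]$. For a subvariety of a stratum $\Orb(\tau)$ we apply the same definition to $\cOrb(\tau)$ and obtain a cycle on $\Star(\tau)$. By linearity this defines $\Trop_X\colon Z_*(X)\to Z_*(\overline\Sigma)$.
\end{defn}

This is the definition of \cite{Gro15}. Formula \eqref{eq:main} holds for every $d$-dimensional subvariety $Z$ of a stratum $\Orb(\tau)$ and every $w\in\overline\Sigma$ of rank $d$, since both sides vanish outside $\Star(\tau)$.

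\begin{rem}
Ulirsch's set-theoretic tropicalization of $Z$ is the set of all $\trop(v)$, where $v$ is a valuation on the function field of any subvariety of $Z$. Proper subvarieties contribute only points of rank less than $d$. By \eqref{eq:main}, the points of rank $d$ in Ulirsch's set are therefore exactly those at which $\Trop_X(Z)$ is non-zero.
\end{rem}

\subsection{Push-forwards}

Since \eqref{eq:main} involves only the function field, the Sturmfels--Tevelev formula can be checked without modifying source or target.

\begin{thm}\label{thm:push}
For every toroidal morphism $f\colon X\to Y$ and every $\alpha\in Z_*(X)$ we have
\[
\Trop(f)_*\Trop_X(\alpha)=\Trop_Y(f_*\alpha).
\]
\end{thm}

\begin{proof}
We may assume $\alpha=[\overline Z]$ for a $d$-dimensional subvariety $Z$ of a stratum. Let $K=k(Z)$, let $L\subseteq K$ be the function field of $f(\overline Z)$, and let $w'$ be a point of rank $d$ in the extended complex of $Y$. If $v$ is a valuation of $K$ with $\trop(v|_L)=w'$, then $\Gamma_{w'}\subseteq\Gamma_{\trop(v)}\subseteq\Gamma_v$ by \eqref{eq:funct}, so $\trop(v)$ has rank $d$. Hence Lemma \ref{lem:push}, \eqref{eq:main}, and \eqref{eq:funct} show that the value of the left hand side at $w'$ is
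\[
\sum_{\trop(v|_L)=w'}[\Gamma_v:\Gamma_{w'}]
=\sum_{\trop(\nu)=w'}[\Gamma_\nu:\Gamma_{w'}]\sum_{v|\nu}[\Gamma_v:\Gamma_\nu],
\]
where $\nu$ runs over valuations of $L$. If $\dim f(\overline Z)<d$, there is no such $\nu$, and $f_*\alpha=0$. Otherwise every such $\nu$ has maximal rank, and the inner sum is $[K:L]$ by Lemma \ref{lem:ostr}. By \eqref{eq:main} the total is then the value at $w'$ of $[K:L]\Trop_Y([f(\overline Z)])=\Trop_Y(f_*\alpha)$.
\end{proof}

\subsection{Boundary Divisors and Rational Equivalence}

The remaining two assertions are formal consequences of what we have shown.

\begin{thm}\label{thm:div}
Let $D$ be a Cartier divisor on $X$ supported on $X\setminus X_0$, and let $Z\subseteq X_0$ be a subvariety. Then
\[
\Trop_X(D\cdot[\overline Z])=\Trop(D)\cdot\Trop_X(Z).
\]
\end{thm}

\begin{proof}
Let $\Sigma'$ be adapted to $Z$, with modification $\pi\colon X'\to X$ and weight $c$. Let $\rho$ be a ray of $\Sigma'$ and $j\colon\cOrb(\rho)\to X'$ the inclusion. A component of $\cOrb(\rho)\cap\overline Z'$ has dimension $d-1$, where $d=\dim Z$, and meets $\Orb(\sigma)$ in dimension at most $d-\dim\sigma=(d-1)-\dim(\sigma/\rho)$ for all $\sigma\succeq\rho$. So it meets $\Orb(\rho)$, and the star of $\rho$ is already adapted to it. The weight of $\Trop_{X'}(\cOrb(\rho)\cdot[\overline Z'])$ on a $(d-1)$-dimensional cone $\sigma/\rho$ is therefore
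\[
\deg(j^*[\overline Z']\cdot[\cOrb(\sigma)])=\deg([\overline Z']\cdot j_*[\cOrb(\sigma)])=c(\sigma).
\]
In other words, this tropical cycle is $[c_\rho]$. With $\psi=\Trop(D)$ we have $\pi^*D=\sum_\rho\psi(u_\rho)\cOrb(\rho)$. Since $\overline Z$ is not contained in the support of $D$, the projection formula $D\cdot[\overline Z]=\pi_*(\pi^*D\cdot[\overline Z'])$ is an equality of cycles \cite[Prop.~2.3]{Ful98}. Theorem \ref{thm:push} now gives
\[
\Trop_X(D\cdot[\overline Z])=\Trop(\pi)_*\sum_\rho\psi(u_\rho)[c_\rho],
\]
which is the definition of $\psi\cdot[c]$.
\end{proof}

\begin{thm}\label{thm:rat}
The map $\Trop_X$ induces a homomorphism $A_*(X)\to A_*(\overline\Sigma)$.
\end{thm}

\begin{proof}
The cycles rationally equivalent to $0$ are generated by the differences of the fibers over $0$ and $\infty$ of subvarieties $W\subseteq X\times\Pj^1$ dominating $\Pj^1$ \cite[Prop.~1.6]{Ful98}. For some $\tau$, the generic point of $W$ lies in the open stratum $\Orb(\tau)\times\mathbb G_m$ of the toroidal embedding $\cOrb(\tau)\times\Pj^1$, whose cone complex is $\Star(\tau)\times\Pi^1$. Units on the two factors are units on the product, so the tropicalization $A$ of $W$ is balanced for the product of the weak embeddings. The projection $p\colon\cOrb(\tau)\times\Pj^1\to X$ is toroidal and tropicalizes to $P$, and the pull-back $D$ of $[0]-[\infty]$ tropicalizes to $t$. The difference of the fibers is $p_*(D\cdot[W])$. By Theorems \ref{thm:push} and \ref{thm:div} its tropicalization is $P_*(t\cdot A)$, which vanishes in $A_*(\overline\Sigma)$.
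\end{proof}

\section{Applications}
\label{sec:app}

We close with some further consequences of \eqref{eq:main}. The first is Gross's comparison with tropicalization in a torus. A morphism $\iota\colon X_0\to T$ to a torus with cocharacter lattice $\Lambda$ defines a map $\phi_\iota\colon|\Sigma|\to\Lambda_\R$, whose pairing with a character $\chi$ is the function $\Trop(\divv\iota^*\chi)$. For a subvariety $Z\subseteq X_0$, the cycle $\iota_*[Z]$ is the closure of $\iota(Z)$ multiplied by the degree of $\iota|_Z$ onto it, or $0$ if the dimension drops.

\begin{cor}
The cycle $(\phi_\iota)_*\Trop_X(Z)$ is the classical tropicalization of $\iota_*[Z]$.
\end{cor}

\begin{proof}
Let $Y$ be a complete toric variety with torus $T$. The classical weights are intersection numbers with orbit closures on a sufficiently fine smooth toric modification \cite[Lemma 2.3]{KP11}, so classical tropicalization is $\Trop_Y$. After subdividing $\Sigma$, the map $\phi_\iota$ is a morphism to the fan of $Y$. It satisfies \eqref{eq:funct}, because both sides of that equation pair with $\chi$ to $v(\iota^*\chi)$. The proof of Theorem \ref{thm:push} uses nothing else about $f$, and applies unchanged.
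\end{proof}

The formula also computes weights when no adapted subdivision is at hand.

\begin{example}
Let $X=\Pj^3$ with boundary $\{z_1z_2=0\}$, so that $\Sigma$ is a quadrant $\sigma$. Let $\overline Z$ be the quadric $z_0z_1=z_2z_3$. Its function field is $k(a,b)$, where $a=z_1/z_3$ and $b=z_2/z_3$. Let $w=(w_1,w_2)$ have rank $2$, with $w_1<w_2$. A valuation over $w$ is centered on the line $\cOrb(\sigma)$ and satisfies $v(z_3/z_0)=w_1-w_2<0$, so $z_3$ does not vanish at its center. Hence the only valuation over $w$ is the monomial one with $v(a)=w_1$ and $v(b)=w_2$. The case $w_1>w_2$ is symmetric, and $\Trop_X(Z)$ is the whole quadrant with weight $1$.

However, $\overline Z$ contains $\cOrb(\sigma)$, and $\deg([\overline Z]\cdot[\cOrb(\sigma)])=2$. So, in contrast to the toric case, the intersections with the strata need not be proper when the tropicalization is a union of cones. This criterion is quoted from \cite{Uli15} in \cite[\S4.2]{Gro15} (we refer to the arXiv versions). The theorem is unaffected, since Lemma \ref{lem:adapted} provides the subdivisions it needs.
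\end{example}

\begin{rem}
Characteristic $0$ was used only in Lemma \ref{lem:ostr}. In any characteristic, Kuhlmann's generalized stability theorem \cite[Thm.~1.1]{Kuh10} gives $[K:L]=\sum_{v|\nu}[\Gamma_v:\Gamma_\nu]$ for $\nu$ of maximal rank. This forces the other two assertions of the lemma, because $K\otimes_LL_\nu\to\prod K_v$ is surjective and $[K_v:L_\nu]\geq[\Gamma_v:\Gamma_\nu]$. Hence the results of Section \ref{sec:trop} hold over every algebraically closed field.
\end{rem}

\begin{rem}
In \cite{Gro15} the theorem is combined with purely tropical results and with the geometry of moduli spaces to treat iterated intersections with divisor classes and genus $0$ descendant invariants. Those deductions apply as they stand, and we do not repeat them.
\end{rem}

\begin{thebibliography}{KKMS73}
\small

\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

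\bibitem[BG84]{BG84} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984).

\bibitem[BPR16]{BPR16} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016), arXiv:1104.0320.

\bibitem[CLD12]{CLD12} A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GJR21]{GJR21} W.~Gubler, P.~Jell, and J.~Rabinoff, \emph{Forms on Berkovich spaces based on harmonic tropicalizations}, arXiv:2111.05741.

\bibitem[Gro15]{Gro15} A.~Gross, \emph{Intersection theory on tropicalizations of toroidal embeddings}, arXiv:1510.04604.

\bibitem[GRW16]{GRW16} W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. 294 (2016), arXiv:1404.7044.

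\bibitem[KKMS73]{KKMS73} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KP11]{KP11} E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, in: Combinatorial Aspects of Commutative Algebra and Algebraic Geometry, Abel Symp. 6, Springer, 2011.

\bibitem[Kuh10]{Kuh10} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Neu99]{Neu99} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem[ST08]{ST08} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), arXiv:0704.3471.

\bibitem[Tev07]{Tev07} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).

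\bibitem[Uli13]{Uli13} M.~Ulirsch, \emph{Functorial tropicalization of logarithmic schemes: the case of constant coefficients}, arXiv:1310.6269.

\bibitem[Uli15]{Uli15} M.~Ulirsch, \emph{Tropical compactification in log-regular varieties}, Math. Z. 280 (2015), arXiv:1309.4011.

\bibitem[Vis89]{Vis89} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).

\end{thebibliography}

\end{document}
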